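# Analyticity and complete asymptotics of the density of states of Gaussian band matrices in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider complex Hermitian Gaussian band matrices with a general variance profile, in any dimension, at fixed large band width $W$. We prove that the averaged density of states is analytic in the bulk, uniformly in the volume, and has a complete asymptotic expansion about the semicircle law. For the three-dimensional model of Disertori, Pinson and Spencer, the error is of exact order $W^{-4}$, and we compute its coefficient.

## 1. Introduction

Let $H$ be a centred Hermitian Gaussian matrix indexed by a box $\Lambda\subset\mathbb Z^d$, with
$$\mathbb E H_{xy}H_{x'y'}=\delta_{xy'}\delta_{yx'}S_{xy}.\tag{1.1}$$
Let $\rho$ be its averaged density of states and $\rho_{sc}(E)=\sqrt{4-E^2}/2\pi$.

### Previous results

Most pointwise results that are uniform in the volume concern the profile $J=(1-W^2\Delta)^{-1}$.

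- For $d=3$, Disertori, Pinson and Spencer [DPS] proved $|\rho-\rho_{sc}|\le CW^{-2}$ for $\varepsilon<|E|\le1.8$. They bounded a finite, $W$-dependent number of derivatives.
- For $d=2$, Disertori and Lager [DL] proved smoothness and an error $W^{-2+o(1)}$ at the same energies.
- For $d=1$, following M. and T. Shcherbina [SS], Disertori, Lohmann and Sodin [DLS] proved an error $CW^{-2}$ in the whole bulk, and analyticity in a strip of width $c/W$.

Analyticity is also known for orbital models with dominant diagonal disorder [CFGK]. Fan and Zou [FZ] and Ghosal and Remy [GR] recently obtained the semicircle density for one-dimensional block models. For general profiles, the results I know are upper bounds on $\rho$ [PSSS] and local laws off the real axis, such as [EKYY].

### New results

Assume that the sides of $\Lambda$ are at least $W\log^2W$. Let $|x-y|$ be the ordinary or the periodic sup-distance, and put $M=W^d$. For some $c_0\in(0,1)$, assume:

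- **(A1)** $\sum_yS_{xy}=1$ and $\sum_yS_{xy}e^{c_0|x-y|/W}\le1/c_0$.
- **(A2)** $s:=\max_{x,y}S_{xy}e^{c_0|x-y|/W}\le W^{-c_0}$.
- **(A3)** A product grid divides $\Lambda$ into *tiles* with sides in $[c_0W,W]$. If $x,y$ lie in one tile, or in two tiles sharing a face, then $S_{xy}\ge c_0/M$.

Examples are $J$, the sharp band $(2W+1)^{-d}\mathbf 1_{|x-y|\le W}$ on a torus, and nearest-neighbour block profiles. Translation invariance and positive definiteness are not required.

Put $m(z)=(-z+i\sqrt{4-z^2})/2$ and $\Theta=S(1-m^2S)^{-1}$. Continue the functions
$$m_x(z)=\mathbb E(H-z)^{-1}_{xx},\qquad T_{xy}(z)=\mathbb E(H-z)^{-1}_{xy}(H-z)^{-1}_{yx}$$
analytically from $\operatorname{Im}z>0$. Then $\rho(E)$ is the average over $x$ of $\pi^{-1}\operatorname{Im}m_x(E)$.

**Theorem 1.** Fix $d\ge1$ and $c_0,\kappa\in(0,1)$. There is $W_0=W_0(d,c_0,\kappa)$ such that the following holds for $W\ge W_0$ on the strip
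$$|\operatorname{Re}z|\le2-\kappa,\qquad|\operatorname{Im}z|\le\tfrac12(W\log W)^{-d}.$$
All constants are independent of $W$, $S$, $\Lambda$ and the sites.

(a) There are functions $m_x^{(h)}$, with $m_x^{(0)}=m$, that are analytic and bounded by $C_hs^{2h}$ in a $W$-independent neighbourhood of $[-2+\kappa,2-\kappa]$. For all $n\ge0$ and $N\ge1$,
$$\Big|\partial_z^n\Big(m_x-\sum_{h<N}m_x^{(h)}\Big)\Big|\le C_{n,N}\,s^{2N}.$$
In particular, $|\partial_E^n(\rho-\rho_{sc})|\le C_ns^2$ for every $n$.

(b) The first correction satisfies
$$\sum_xm_x^{(1)}=\partial_z\Big(\frac{m^4}4\sum_x\Theta_{xx}^2+\frac{m^6}6\sum_{x,y}\Theta_{xy}^3\Big).$$

(c) For $x\ne y$, $\;|T_{xy}-m^4\Theta_{xy}|\le Cs^2e^{-c|x-y|/W}$.

**Corollary 2.** For the sharp band and for $J$, in every dimension and for $W\ge W_0$, the infinite-volume density of states is real analytic on $|E|<2-\kappa$. For the sharp band, $\rho-\rho_{sc}=O(W^{-2d})$. For $J$, the error is $O(W^{-4}\log^2W)$ if $d=2$. If $d\ge3$,
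$$\rho(E)=\rho_{sc}(E)+\frac{\gamma_d^2}{W^4}\,\frac{E^4-4E^2+2}{2\pi\sqrt{4-E^2}}+O(W^{-5}),\qquad\gamma_d=(-\Delta_{\mathbb Z^d})^{-1}_{00}.$$

Unlike [DPS], we exclude boxes of side comparable to $W$. Some such restriction is necessary in this generality, since the GUE satisfies (A1)–(A3) and has an oscillating correction of order $s$. For $J$ in $d=1$, our strip and volume condition are each a logarithm weaker than in [DLS]. We do not treat the spectral edges or real symmetric matrices.

### Method

Add a potential to the diagonal, and call the Laplace-dual variable $\ell$ the frequency. The Gaussian diagonal entries suppress a large total frequency in a cube of side about $W\log W$. A determinant identity suppresses intermediate frequencies in any window of side about $W$. Sliding a window through the cube then leaves only small frequencies. At small frequency we can insert absorption, and a polymer expansion converges.

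Several tools are borrowed. Gaussian integral representations and polymer expansions are used in [DPS], logarithmically enlarged cubes in [DL], and smoothing by the trace of $H$ in [FZ]. The flow in §3 is a local version of the characteristic flow used in [YY]. The hyperbolic weight in §2 is in the spirit of [FHS], and the cutoffs in §4 are of Ehrenpreis–Hörmander type. The expansion in §7 resembles that of [YYY].

## 2. Notation and a local law

Fix a site $o$ and a real $E$ with $|E|\le2-\kappa$. Put $g=-im(E)$, so that $|g|=1$, $\operatorname{Re}g\ge c$ and $g^{-1}-g=-iE$.

We identify vectors with diagonal matrices. For a matrix $X$, write $\operatorname{Re}X=(X+X^*)/2$, $G=X^{-1}$ and $f(X)=G_{oo}$. Thus $m_o(z)=i\,\mathbb Ef(i(H-z))$. For diagonal $D\ge0$,
$$\operatorname{Re}X\ge D^2\quad\Longrightarrow\quad\|DGD\|\le1,\tag{2.1}$$
because $\phi=GD\psi$ satisfies $|D\phi|^2\le\operatorname{Re}\phi^*D\psi$.

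We also use Gaussian concentration. If a real function $\Phi$ of a Gaussian matrix with variances at most $s$ is $K$-Lipschitz in Hilbert–Schmidt norm, then $\mathbb Ee^{\Phi-\mathbb E\Phi}\le e^{sK^2}$.

Set
$$\eta=W^{-c_0/10},\qquad\eta_*=(W\log W)^{-d},\qquad n_0=\lceil\log^{2d+4}W\rceil,$$
and let $R$ be an integer with $K_0\log W\le R\le\log^2W$. The constants $\delta_0,C_*,\lambda,K_0,W_0$ are chosen in this order.

Group the tiles by a product grid into *cubes* with between $R$ and $2R$ tiles per side. Distances between cubes are sup-distances in the lattice of cubes, periodic if $\Lambda$ is. A pair of sites is *short* if their cubes are at distance at most 1. Our matrices are indexed by a union $A$ of cubes. Let $\Omega_r=\Omega_r(B)$ be the union of the cubes of $A$ within distance $r$ of a cube $B$.

Call a random matrix $X$ **$\delta$-regular at $B$** if the following hold.

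1. $X_{\Omega_2\Omega_2}=\mu+iH'$, with $\mu$ deterministic and diagonal. Here $H'$ is independent of the other entries and is Gaussian as in (1.1), with a profile $S'\le S$ that is at least $c_0/2M$ within each tile.
2. $X_{xy}=-\overline{X_{yx}}$ for $x\in\Omega_2$, $y\notin\Omega_2$. These entries vanish if $x\in\Omega_1$.
3. $|\mu_x-g^{-1}+g\sum_yS'_{xy}|\le\delta$ on $\Omega_1$.

**Lemma 3.** There is $\delta_0>0$ with the following property. Let $\operatorname{Re}X>0$, and let $X$ be $\delta$-regular at $B$ with $\eta\le\delta\le2\delta_0$ and $\operatorname{Re}\mu\ge\eta/2$. Then every tile $Q_0\subset B$ satisfies
$$\sum_{x\in Q_0}|\mathbb EG_{xx}-g|\le CM\delta.$$

*Proof.* Condition on all entries except $H'$, and put $a_x=\mathbb EG_{xx}$. By (2.1), $\|G_{\Omega_2\Omega_2}\|\le2/\eta$, so $\operatorname{Var}G_{xx}\le Cs\eta^{-4}$ on $\Omega_2$. For $x\in\Omega_1$, Gaussian integration by parts gives
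$$1=\mu_xa_x+\sum_yS'_{xy}\mathbb EG_{xx}G_{yy}.$$
Since $s\le\eta^{10}$, it follows that $a_x^{-1}=\mu_x+(S'a)_x+O(\eta^5)$.

Replace $a_y$ by $a_y+\eta/4$ on $\Omega_2\setminus\Omega_1$, and define
$$b=a-g,\qquad v=\operatorname{Re}a>0,\qquad\beta=S'b,\qquad u=|b|^2/v.$$
Then $u\le C\eta^{-3}$ on $\Omega_2\setminus\Omega_1$. On $\Omega_1$,
$$a^{-1}=g^{-1}+\beta+\zeta,\qquad|\zeta|\le2\delta,\qquad\nu:=\operatorname{Re}a^{-1}\ge S'v.$$
Hence $b=-ga(\beta+\zeta)$ and $u=|\beta+\zeta|^2/\nu$. Put $\tilde u=|\beta|^2/\nu$. For any fixed $\varepsilon>0$ and small enough $\delta_0$,
$$\text{either}\quad|\zeta_x|\le\varepsilon|\beta_x|\quad\text{or}\quad u_x+\tilde u_x\le C_\varepsilon\delta^2,\tag{2.2}$$
because $\nu_x\ge\operatorname{Re}g/2$ when the first alternative fails.

Let $\langle\cdot\rangle$ be the average over a tile $Q\subset\Omega_1$. Put
$$q=b/v,\quad p=\beta/\nu,\quad V=\langle v\rangle,\quad q_*=\langle b\rangle/V,\quad\Delta_Q=\langle v|q-q_*|^2\rangle=\langle u\rangle-V|q_*|^2.$$
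Expanding the square gives, for $x\in Q$,
$$(S'u)_x-\tilde u_x\ge\sum_yS'_{xy}v_y|q_y-p_x|^2\ge c\big(\Delta_Q+V|q_*-p_x|^2\big).\tag{2.3}$$

We claim that
$$V|q_*|^2\le C\big(V|q_*-p_x|^2+v_x|q_x-q_*|^2+\delta^2\big).\tag{2.4}$$
This is clear if $|q_*-p_x|\ge\varepsilon|q_*|$. Otherwise $V|q_*|^2\le C\tilde u_x$, since $\nu_x\ge cV$. This settles the second alternative of (2.2).

In the first alternative, $\tilde u_x\le4v_x|q_x|^2$, and the angle between $\beta_x+\zeta_x$ and $q_*$ is $O(\varepsilon)$. As $\operatorname{Re}a_x>0$, multiplication by $-ga_x$ rotates by at least $\pi/2-|\arg g|\ge c$. For small $\varepsilon$, the angle between $q_x$ and $q_*$ is therefore bounded below. So $|q_x|\le C|q_x-q_*|$, which proves (2.4).

Averaging (2.3) and (2.4) gives $c\langle u\rangle\le\langle S'u\rangle-\langle\tilde u\rangle+C\delta^2$. Applying (2.2) with a smaller $\varepsilon$, we get
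$$(1+c')\langle u\rangle\le\langle S'u\rangle+C\delta^2.$$
Sum these inequalities over all $Q\subset\Omega_1$, giving each $x\in Q$ the weight $\omega_x=e^{-\varepsilon\operatorname{dist}(Q,Q_0)/W}$. For small $\varepsilon$, (A1) gives $S'\omega\le(1+c'/2)\omega$. Hence, for large $K_0$,
$$\sum_{Q_0}u\le CM\big(\delta^2+R^d\eta^{-3}e^{-cR}\big)\le CM\delta^2.$$
Finally, $v\le1+|b|$ implies $|b|\le\sqrt u+u$. ∎

## 3. Derivatives along a variance flow

A **window** is a vector $w=\mathbf 1_Q+\vartheta\mathbf 1_{Q'}$, where $0\le\vartheta\le1$ and $Q,Q'$ are tiles of one cube $B$ that share a face. Put $|w|=\sum w_x$ and $\Omega(w)=\Omega_2(B)$. With $\partial_{xy}=\partial/\partial X_{xy}$, define
$$\partial_w=\sum_xw_x\partial_{xx},\qquad\mathcal D_w=-\frac1{2M}\sum_{x,y}w_xw_y\partial_{xy}\partial_{yx}-\frac{g|w|}M\partial_w.$$
Let $V_w$ be an independent Gaussian matrix with profile $w_xw_y/M$. Then
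$$X(t)=X(0)+i\sqrt t\,V_w-t\frac{g|w|}Mw\quad\text{satisfies}\quad\frac{d^n}{dt^n}\mathbb Ef(X(t))=\mathbb E\mathcal D_w^nf(X(t)),\tag{3.1}$$
as long as the real part stays positive. This flow does not change the quantity in condition 3.

For $\eta\le\delta,\tau\le\delta_0$, call $X$ **$(w,\delta,\tau)$-regular** if it is $\delta$-regular at $B$ and $\operatorname{Re}\mu\ge\max(\eta,\tau w)$. Put
$$\varrho=\min(\delta,\tau),\qquad\alpha=\sqrt{\delta/\tau}+\delta/\tau.$$

**Lemma 4.** Let $\operatorname{Re}X\ge\eta_*$. Suppose that $X$ is $(w_j,\delta_j,\tau_j)$-regular for $j=1,\dots,k$, with disjoint sets $\Omega(w_j)$, and is deterministic outside the corresponding diagonal blocks. If $1\le n_j\le M\varrho_j^4$, then
$$\Big|\mathbb E\prod_j\frac{\mathcal D_{w_j}^{n_j}}{n_j!}f(X)\Big|\le\frac C{\eta_*}\prod_j\alpha_j\big(C_*(1+\alpha_j)\big)^{n_j}.$$

*Proof.* **Reduction.** Write $\mathcal D_w=\mathcal N_w+\partial_w^2/2M$ and expand binomially. By Cauchy's formula, $\partial_w^{2l}/((2M)^ll!)$ is an integral of shifts $X\mapsto X+\sigma w$ with $|\sigma|=\varrho/4$. For $l\le n$ its total mass is at most $(32n/M\varrho^2)^l\le\alpha^l$. So it suffices to prove the bound for $\mathcal N$ in place of $\mathcal D$, after such shifts.

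Let $D^2=\max(\eta,\tau_jw_j)$ on $\Omega(w_j)$ and $D^2=\eta_*$ elsewhere. On the polydisc $|\sigma_j|\le\tau_j/4$, the matrix $X_\sigma=X+\sum\sigma_jw_j$ has real part at least $D^2/2$. Therefore $\|DG_\sigma D\|\le2$.

**An identity.** Start from
$$f(X)=\int|\phi_o|^2e^{-\phi^*X\phi}\det X\prod_x\frac{d^2\phi_x}\pi.$$
On the integrand, $\partial_{xy}=-\bar\phi_x\phi_y+\partial'_{xy}$, where $\partial'$ acts only on the determinant. The operator $\partial'_{xy}\partial'_{yx}+\partial'_{xx}\partial'_{yy}$ annihilates $\det X$ and all its derivatives. Hence $\mathcal N_{w_j}$ acts as $p_j\partial_{w_j}+\mathcal R_j/M$, where
$$p_j=(\phi^*w_j\phi-g|w_j|)/M$$
and $\mathcal R_j$ differentiates the determinant in the rank-one direction $(w_j\phi)(w_j\phi)^*$. These operators commute, $\mathcal R_j^2=0$, and
$$\prod_{j\in I}\mathcal R_j\det X=\det X\cdot\det(\phi^*w_jGw_l\phi)_{j,l\in I}.$$

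Express the powers of $\partial_{w_j}$ by Cauchy's formula on the circles
$$|\sigma_j|=r_j:=\tfrac18\min\big(\tau_j,\sqrt{\delta_j\tau_j}\big).$$
Let $\psi$ be a standard complex Gaussian vector. By Wick's rule we may substitute $\phi\to G_\sigma D\psi$ and $\phi^*\to\psi^*D^{-1}$, since this preserves all pairings. Then $p_j$ becomes
$$p_j(\sigma)=\big(\psi^*D^{-1}w_jG_\sigma D\psi-g|w_j|\big)/M,$$
and $\phi^*w_jG_\sigma w_l\phi/M$ becomes $-\partial_{\sigma_l}p_j$. We obtain
$$\prod_j\frac{\mathcal N_{w_j}^{n_j}}{n_j!}f(X)=\operatorname{Av}_\sigma\mathbb E_\psi\Big[O\prod_j\Big(\frac{p_j}{\sigma_j}\Big)^{n_j-1}\det\Big(\delta_{jl}\frac{p_j}{\sigma_j}-\partial_{\sigma_l}p_j\Big)\Big].\tag{3.2}$$
Here $\operatorname{Av}$ denotes the uniform average, and $O=\bar\psi_oD_o^{-2}(DG_\sigma D\psi)_o$ has $L^2$ norm at most $C/\eta_*$. The formula has the shape of Lagrange–Good inversion.

**The determinant.** Multiply its $(j,l)$ entry by $\tau_l/\tau_j$, which does not change its value. Hadamard's and Khintchine's inequalities, with independent signs $\omega_l$, bound it by
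$$\prod_j2\operatorname{Av}_\omega\Big|\omega_j\frac{p_j}{\sigma_j}-\frac1{\tau_j}\sum_l\omega_l\tau_l\partial_{\sigma_l}p_j\Big|.\tag{3.3}$$
Split $p_j=e_j+\tilde p_j$, where $e_j$ is the expectation over $X$ and $\psi$. Lemma 3 gives $|e_j(\sigma)|\le C(\delta_j+|\sigma_j|)$ throughout the polydisc. On the circles we deduce:

- $|e_j/\sigma_j|\le C(1+\alpha_j)$.
- Taylor expansion in $\sigma_j$ gives $|e_j/\sigma_j-\partial_{\sigma_j}e_j|\le C\delta_j/r_j+C(\delta_j+\tau_j)r_j/\tau_j^2\le C\alpha_j$, because the linear term cancels.
- Cauchy's estimate in the direction $(\omega_l\tau_l)_{l\ne j}$ gives $\tau_j^{-1}|\sum_{l\ne j}\omega_l\tau_l\partial_{\sigma_l}e_j|\le C(\delta_j+r_j)/\tau_j\le C\alpha_j$.

The contribution of $\tilde p_j$ to the $j$th average in (3.3) is at most $Z_j/r_j$, where
$$Z_j=|\tilde p_j(\sigma)|+\operatorname{Av}_{\omega,\,|u|=1}\big|\tilde p_j\big(\sigma+u(\omega_l\tau_l)_l/8\big)\big|.$$
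So the integrand in (3.2) is at most
$$|O|\prod_j\alpha_j\big(C(1+\alpha_j)\big)^{n_j}e^{\beta_jZ_j},\qquad\beta_j:=\frac{n_j+1/\alpha_j}{r_j}\le\frac{16n_j}{\varrho_j}.\tag{3.4}$$

**Concentration.** For fixed $\sigma$ in the polydisc and $|a_j|\le M\tau_j/4$, we claim that
$$\mathbb E\exp\Big(\operatorname{Re}\sum a_j\tilde p_j\Big)\le\exp\Big(C\sum\frac{|a_j|^2}{M\tau_j^2}\Big).\tag{3.5}$$
Up to a constant, $\sum a_jp_j=\psi^*U\psi$ with $U=M^{-1}(\sum a_jw_j)D^{-2}\,DG_\sigma D$. We have $\|U\|\le1/2$ and $\|U\|_{HS}^2\le K^2:=8\sum|a_j|^2/M\tau_j^2$. Therefore $\mathbb E_\psi e^{\operatorname{Re}(\psi^*U\psi-\operatorname{Tr}U)}\le e^{K^2}$.

The gradient of $\operatorname{Tr}U$ in the Gaussian blocks is a restriction of $M^{-1}G_\sigma(\sum a_jw_j)G_\sigma$ to $\bigcup\Omega(w_j)$. Its Hilbert–Schmidt norm is at most $2K/\eta$. Since $s\le\eta^2$, Gaussian concentration proves (3.5).

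Now $Z_j/2$ is an average of $|\tilde p_j|$ against a probability measure that does not depend on $j$. Use Jensen's inequality, the bound $e^{|x|}\le\sum_{\iota^4=1}e^{2\operatorname{Re}\iota x}$, and (3.5) with $|a_j|=8\beta_j\le128M\varrho_j^3$. This gives
$$\mathbb Ee^{2\sum\beta_jZ_j}\le\prod_j4e^{C\beta_j^2/M\tau_j^2}\le\prod_jC^{n_j}.$$
Cauchy–Schwarz in (3.4) finishes the proof. ∎

## 4. Truncated models, costs and symbols

### Truncated models

Write $H=H^0+\xi$, where $\xi$ is an independent diagonal matrix with i.i.d. $N(0,\varsigma)$ entries and $\varsigma=c_0/4M$. A *long bond* $b$ is a pair of cubes at distance $|b|\ge2$. Let $H_b$ be the Hermitian matrix of entries between them.

Fix a site $y$. For a union of cubes $A\ni o$ and a set $\mathcal E$ of long bonds, define a matrix on $A$ by
$$X^{A,\mathcal E}=-iz+h\mathbf 1_y+iH^0_{\rm short}+i\sum_{b\in\mathcal E,\ b\subset A}H_b+g\Big(\sum_{x'\notin A,\ xx'\text{ short}}S_{xx'}\Big)_x.$$
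The last term replaces the missing neighbours by absorption. Put $F^{A,\mathcal E}(z,h)=\mathbb Ef(X^{A,\mathcal E}+i\xi)$. Let $F$ be this function when all cubes and long bonds are present. Then $m_o=iF$ and $T_{oy}=\partial_hF$ at $h=0$.

Shifting the contours of $\xi$ gives
$$F^{A,\mathcal E}=\mathbb E\int f(X^{A,\mathcal E}+4\eta_*+i\xi)\,\gamma(d\xi),\qquad\gamma=\prod_x\frac{e^{-(\xi_x-4i\eta_*)^2/2\varsigma}}{\sqrt{2\pi\varsigma}}d\xi_x.\tag{4.1}$$
On each cube $B$, the measure $|\gamma|$ is at most $C$ times the law of $\xi$, since $\eta_*^2M|B|\le2^d$. Formula (4.1) continues $F^{A,\mathcal E}$ analytically to
$$\mathcal U=\{|z-E|\le\eta^{3/4},\ \operatorname{Im}z\ge-\eta_*,\ |h|\le\eta_*\}.$$
There its matrix has real part at least $2\eta_*$. Away from the bonds of $\mathcal E$, the quantity in condition 3 is at most $2\eta^{3/4}+|\xi_x|$. We work in $\mathcal U$ through §6.

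### Costs

Let $\Xi$ be a union of cubes. Regard $f$ as a function of the block $X_{\Xi\Xi}$, with all other entries frozen. The exterior block is arbitrary with positive real part. Its coupling to $\Xi$ is anti-Hermitian and supported on short pairs. There are two kinds of *elementary functionals*.

- Evaluation of $f$ at a block with real part at least $\eta_*$ has **cost** 1. The block may omit sites other than $o$ that are not coupled to the exterior.
- The functional $\mathbb E\mathcal D_w^nf/n!$ has **cost** $\alpha(C_*(1+\alpha))^n$. Here $\Omega(w)\subset\Xi$ and $1\le n\le M\varrho^4$. The block is $(w,\delta,\tau)$-regular, is deterministic outside $\Omega(w)\times\Omega(w)$, and has real part at least $\eta_*$.

A functional has cost at most $q$ if, for every exterior, it equals one fixed integral of elementary functionals against a finite complex measure, and the cost integrated against the total variation is at most $q$.

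Such representations can be substituted one region at a time. Fubini's theorem applies because each derivative of $f$ is bounded on $\operatorname{Re}X\ge\eta_*/2$. So if $\mathcal L_1,\dots,\mathcal L_k$ act on disjoint regions with costs $q_j$, and the remaining block has real part at least $\eta_*$, Lemma 4 gives
$$|\mathcal L_1\cdots\mathcal L_kf|\le C\eta_*^{-1}q_1\cdots q_k.\tag{4.2}$$

### Symbols

A finite complex measure $\nu$ on diagonal shifts $\zeta$ with $\operatorname{Re}\zeta_x\ge0$ has the *symbol* $\int e^{-\zeta\cdot\ell}\nu(d\zeta)$, defined for $\ell_x\ge0$. "Mass" always means total variation.

The integral $\int f(X+\zeta)\nu(d\zeta)$ depends only on the symbol. Indeed, $f(X+\zeta)$ is bounded and holomorphic on a slightly larger product of half-planes. By the Paley–Wiener theorem, $f(X+\zeta)\prod(1+\varepsilon\zeta_x)^{-2}$ is the Laplace transform of an integrable function of $\ell\ge0$. Now let $\varepsilon\to0$.

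Write $\ell_w=\sum w_x\ell_x$, and $\ell_U=\sum_{x\in U}\ell_x$ for a set $U$. For $\Xi$ untouched by $\mathcal E$, let $\mathcal L^A$ be the part of the average (4.1) over the variables inside $\Xi$. Let $\mathcal L^A[\theta]$ be its composition with shifts of symbol $\theta$.

Take an interval of length at most $100L$, and convolve its indicator $n\ge2$ times with the uniform probability density on $[-L/n,L/n]$. Call the result $\chi$ a *cutoff with parameters $(L,n)$*. The transform $k(\zeta)=\int\chi(\ell)e^{\zeta\ell}d\ell$ is an explicit product, and
$$|k(\zeta)|\le\min\Big(100L,\frac2{|\zeta|}\Big)\min\Big(1,\frac n{L|\zeta|}\Big)^n\max_{\ell\in\operatorname{supp}\chi}e^{\ell\operatorname{Re}\zeta}.\tag{4.3}$$
For any $a\ge0$, the shifts $\zeta w$ with measure $k(\zeta)d\zeta/2\pi i$ on the line $\operatorname{Re}\zeta=a$ have symbol $\chi(\ell_w)$. This measure has mass at most $C\log n\cdot\max e^{a\ell}$. Its *tail* $|\operatorname{Im}\zeta|>en/L$ has mass at most $Ce^{-n}\max e^{a\ell}$.

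Let $\chi_{L,n}$ be the cutoff made from $[-2L,2L]$. It equals 1 on $[-L,L]$ and vanishes outside $[-3L,3L]$. Abbreviate $\chi_L=\chi_{L,n_0}$.

## 5. Only small frequencies contribute

Let $c_1=c_0^d\min_{|E|\le2-\kappa}\operatorname{Re}g$, so that $\operatorname{Re}g\,|w|/M\ge c_1$ for every window. Put
$$\tau_1=c_1\lambda/2,\qquad\delta_1=400\lambda,\qquad L_*=M\tau_1^4/4.$$
The corresponding $\alpha_1$ does not depend on $\lambda$. We can therefore fix $\lambda\le c_0/100$ so small that $\delta_1\le\delta_0$ and $\lambda C_*(1+\alpha_1)\le e^{-1}$.

By (A3), a truncated model can be written as $X(\lambda)$ in (3.1). The real part of $X(t)$ then exceeds that of $X(\lambda)$ by at least $c_1(\lambda-t)w$.

**Lemma 5.** Let $\Xi$ consist of a bounded number of cubes, let $\Omega(w)\subset\Xi$, and let $n_0^3\le L\le2L_*$. Let $\theta$ be the symbol of a measure on imaginary shifts in $\Xi$ with mass at most $e^{n_0/4}$, of which at most $e^{-n_0/2}$ lies on $\|\zeta\|_\infty>n_0^{-1/2}$. Suppose that $\theta(\ell)=0$ unless
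$$L/3\le\ell_w\le6L\quad\text{and}\quad\ell_{\Omega(w)}\le L':=6L\eta^{-1/2}.$$
Then $\mathcal L^A[\theta]$ has cost at most $e^{-n_0/3}$.

*Proof.* Put $n=\lceil10\lambda L\rceil$. Let $\chi$ be the cutoff made from $[L/6,7L]$ with parameters $(L/12,n)$. It is supported in $[L/12,8L]$, and
$$\theta=\theta\cdot\chi(\ell_w)\,\chi_{L',n}(\ell_{\Omega(w)}).$$

First discard the shifts larger than $n_0^{-1/2}$ from $\gamma$ and from the measure of $\theta$. With both new cutoffs represented on the imaginary axis, this costs at most $Ce^{-n_0/2}\log^2n$.

In what remains, represent $\chi_{L',n}$ on the line of real part $\eta$, where its mass is $e^{o(L)}$. Represent $\chi$ on the line of real part $\lambda$, where its mass is at most $e^{8\lambda L+o(L)}$. Note that $n_0=o(L)$. Discarding both tails costs at most $e^{8\lambda L-n+o(L)}\le e^{-\lambda L}$.

The remaining shifts have two parts. One has size $o(1)$ and real part $\eta$ on $\Omega(w)$. The other is $\zeta w$, with $\zeta\in\lambda+i[-y_0,y_0]$ and $y_0=12en/L\le330\lambda$.

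Apply Taylor's formula to (3.1), with $n'=\lceil L\rceil\le M\tau_1^4$:
$$\mathbb Ef(X(\lambda))=\sum_{j<n'}\frac{\lambda^j}{j!}\mathbb E\mathcal D_w^jf(X(0))+\int_0^\lambda\frac{(\lambda-t)^{n'-1}}{(n'-1)!}\mathbb E\mathcal D_w^{n'}f(X(t))\,dt.$$
All these matrices are $(w,\delta_1,\tau_1)$-regular. After integration over the shifts, the remainder costs at most $e^{8\lambda L-L+o(L)}$.

In the finite sum, $X(0)$ has additional real part at least $2\tau_1w$. We may therefore replace the $\zeta$-segment by the other three sides of the rectangle $[-\tau_1,\lambda]+i[-y_0,y_0]$. The matrices stay $(w,\delta_1,\tau_1)$-regular, so for fixed shifts the sum has cost at most $C$. By (4.3), $|k|\le CLe^{-\tau_1L/12}$ on the left side and $|k|\le CLe^{8\lambda L-n}$ on the horizontal sides. These terms cost at most $e^{-cL}$ in total. ∎

Put $I=2+2\lceil40d/c_0\rceil$.

**Proposition 6.** Fix $r$, and let $\Xi$ consist of the cubes within distance $r+I$ of a cube $B$. For $W\ge W_0(r)$ and every $A$, the functional $\mathcal L^A[1-\chi_{1/\eta}(\ell_{\Omega_r})]$ has cost at most $e^{-cR}$.

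*Proof.* **Large frequency in a cube.** Let $\#B'$ be the number of tiles in a cube $B'$, and put
$$L_{B'}=\tfrac13L_*\,\#B',\qquad\Gamma=\prod_{B'\subset\Omega_{r+I}}\chi_{L_{B'}}(\ell_{B'}).$$
Set $\sigma^2=\varsigma/|B'|$. The symbol of $\gamma$ on $B'$ is $e^{4\eta_*\ell_{B'}-\sigma^2\ell_{B'}^2/2}$ times the symbol of a Gaussian probability measure. Moreover $\eta_*\le C\sigma$ and $\sigma L_{B'}\ge cR^{d/2}$.

The function $\varphi(\ell)=(1-\chi_{L_{B'}}(\ell))e^{4\eta_*\ell-\sigma^2\ell^2/2}$ vanishes for $|\ell|\le L_{B'}$. Hence
$$\|\hat\varphi\|_1\le C\|\varphi\|_2^{1/2}\|\varphi'\|_2^{1/2}\le Cn_0e^{-cR^d}.$$
Telescoping $1-\Gamma$ shows that $\mathcal L^A[(1-\Gamma)(1-\chi_{1/\eta}(\ell_{\Omega_r}))]$ costs at most $e^{-cR}$. It remains to treat $\theta_0=\Gamma\cdot(1-\chi_{1/\eta}(\ell_{\Omega_r}))$.

**Sliding windows.** Take all windows in $\Omega_{r+I-2}$ with $\vartheta\in\{0,2^{-j_0},\dots,\frac12,1\}$, where $j_0=\lceil d\log_2(2R)\rceil$. Take all $L=2^jn_0^3\le2L_*$ with $j\ge0$. List the symbols
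$$\pi_a=(\chi_{2L}-\chi_{L/3})(\ell_w)\,\chi_{2L\eta^{-1/2}}(\ell_{\Omega(w)}).$$
There are at most $\log^{2d+2}W$ of them. We claim that
$$\theta_0\prod_a(1-\pi_a)=0\qquad\text{for all }\ell\ge0.\tag{5.1}$$

Suppose that $\Gamma(\ell)\ne0$ and that no $\pi_a(\ell)$ equals 1. Then $\ell_{B'}\le L_*\#B'$ for each cube, and no listed window satisfies both
$$n_0^3\le\ell_w\le2L_*\quad\text{and}\quad\ell_{\Omega(w)}\le\eta^{-1/2}\ell_w.\tag{5.2}$$
Since $\ell_{\Omega(w)}\le CR^dL_*$, no listed window has $\ell_w\in[L_*,2L_*]$.

Every cube in $\Omega_{r+I-2}$ thus contains a tile $Q$ with $\ell_Q<L_*$. Let $Q'$ be a tile of the same cube sharing a face with $Q$. Then $\ell_Q+2^{-j_0}\ell_{Q'}$ is less than $2L_*$, hence less than $L_*$. Doubling $\vartheta$ at most doubles $\ell_w$, so inductively $\ell_Q+\ell_{Q'}<L_*$. It follows that $\ell_Q<L_*\le M$ for every tile in $\Omega_{r+I-2}$.

Let $a_j$ be the maximum of $\ell_Q$ over tiles in $\Omega_j$. The failure of (5.2) gives, for $j\le r+I-4$,
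$$a_j\le\max\big(n_0^3,\,CR^d\eta^{1/2}a_{j+2}\big)\le\max\big(n_0^3,\,\eta^{1/4}a_{j+2}\big).$$
By the choice of $I$, $a_r\le n_0^3$. So $\ell_{\Omega_r}\le1/\eta$ and $\theta_0(\ell)=0$, which proves (5.1).

By (5.1),
$$\theta_0=\sum_a\theta_0\,\pi_a\prod_{a'<a}(1-\pi_{a'}).$$
Represent all cutoffs on the imaginary axis. Each summand is a product of at most $C\log^{2d+2}W$ factors of mass at most $C\log^2n_0$. Each factor puts mass at most $Ce^{-n_0}\log n_0$ on shifts larger than $C/n_0^2$. So Lemma 5 applies to every summand. ∎

## 6. The polymer expansion

**Proposition 7.** Let $B\subset A$, and let $\Xi$ consist of the cubes within distance $6+I$ of $B$. If $o\notin\Xi$, then $\mathcal L^A-\mathcal L^{A\setminus B}$ has cost at most $\eta^{1/3}$.

*Proof.* We perform the same operations on both functionals, using the same random variables.

Insert $\chi_{1/\eta}(\ell_{\Omega_6})$ by Proposition 6, and represent it on $\operatorname{Re}\zeta=\eta$. Discard its tail and the event $\|\xi\|_\infty>\eta$. For large $K_0$ this costs $O(\eta)$. The remaining measure has mass $O(\log n_0)$.

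Now use the flow (3.1) simultaneously for all tiles $Q\subset\Omega_4$:
$$\mathbb Ef(X(\lambda))=\mathbb Ef(X(0))+\sum_Q\int_0^\lambda\mathbb E\mathcal D_{\mathbf 1_Q}f(X(t))\,dt.$$
Here $X(t)$ is $(\mathbf 1_Q,\delta,\tau)$-regular with $\delta=3\eta^{3/4}$ and $\tau=\eta+c_1(\lambda-t)$. The sum therefore costs at most
$$CR^d\int_0^\lambda\Big(\sqrt{\delta/\tau}+(\delta/\tau)^2\Big)dt\le CR^d\big(\sqrt\delta+\delta^2/\eta\big)\le CR^d\eta^{3/8}.$$

It remains to compare the two matrices $X(0)$. They differ only in rows and columns indexed by $\Omega_1$, and both have real part at least $c_1\lambda$ on $\Omega_4$. We use the Combes–Thomas argument.

Let $Y=\mu+iH'$ be the $\Omega_3$ block of either matrix. Let $W\varphi_x$ be the distance from $x$ to the cubes within distance 1 of $B$. Conjugation by $e^{\pm\varepsilon\varphi}$ changes $\operatorname{Re}Y$ by the matrix with entries $\pm iH'_{xx'}\sinh\varepsilon(\varphi_x-\varphi_{x'})$. Its variances are at most $s$, and their row sums are at most $C\varepsilon^2$.

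By [BvH], an $n\times n$ Hermitian Gaussian matrix with independent entries, variances at most $s$ and variance row sums at most $\sigma^2$ has expected norm at most $C(\sigma+\sqrt{s\log n})$. Fix $\varepsilon$ small. By concentration, outside an event of probability $e^{-c/s}$, the change has norm at most $c_1\lambda/2$ and all Gaussian entries in $\Xi$ have modulus at most 1. We discard this event.

The block of $Y^{-1}$ between $\Omega_1$ and $\Omega_3\setminus\Omega_2$ is then $O(e^{-cR})$. With $U=\Omega_3\setminus\Omega_1$,
$$(Y^{-1})_{UU}=(Y_{UU})^{-1}-(Y_{UU})^{-1}Y_{U\Omega_1}(Y^{-1})_{\Omega_1U},$$
and $Y_{UU}$ is common to the two matrices. So the two inverses agree on $\Omega_3\setminus\Omega_2$ up to $W^Ce^{-cR}$.

Eliminate $\Omega_3$ by a Schur complement, which leaves $f$ unchanged. The resulting blocks $X_0,X_1$ differ only on $\Omega_4\setminus\Omega_3$, by at most $W^Ce^{-cR}\le\eta^2$ in norm. Elimination only increases the real part, which is at least $c_1\lambda$ there. Hence
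$$f(X_1)-f(X_0)=\frac1{2\pi i}\oint_{|u|=1/\eta}\frac{f(X_0+u(X_1-X_0))}{u(u-1)}\,du$$
has cost $O(\eta)$. The total cost is $O(R^d\eta^{3/8}\log n_0)\le\eta^{1/3}$. ∎

Let $\varkappa$ be the measure representing $\chi_{1/\eta}$ on $\operatorname{Re}\zeta=\eta$, with its tail removed.

**Proposition 8.** For $|z-E|\le\eta_*$,
$$|m_o(z)|\le W^C,\qquad|T_{oy}(z)|\le W^Ce^{-c|o-y|/W}.\tag{6.1}$$
For $\Phi=m_o$ or $T_{oy}$ and every $N$,
$$\Phi(z)=\int\Phi(z+i\zeta)\,\varkappa(d\zeta)+O_N(W^{-N}).\tag{6.2}$$

*Proof.* Let $B_o$ be the cube containing $o$. In this proof $|Y|$ counts cubes. Define
$$K(Y,\mathcal E)=\sum_{B_o\subset A\subset Y}\ \sum_{\mathcal E'\subset\mathcal E}(-1)^{|Y\setminus A|+|\mathcal E\setminus\mathcal E'|}F^{A,\mathcal E'}.$$
Then $F^{A,\mathcal E}$ is the sum of $K(Y,\mathcal E')$ over $B_o\subset Y\subset A$ and $\mathcal E'\subset\mathcal E$. Since $f$ depends only on the connected component of $o$, $K(Y,\mathcal E)$ vanishes unless all bonds of $\mathcal E$ lie in $Y$ and $Y$ is connected through adjacency and $\mathcal E$.

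Choose a maximal family of cubes $B_1,\dots,B_k\subset Y$ at mutual distances greater than $2(6+I)$, and at distance greater than $6+I$ from $B_o$ and from the endpoints of $\mathcal E$. Maximality gives $|Y|\le C(1+k+|\mathcal E|)$. Fix the presence or absence of the other cubes, in at most $2^{|Y|}$ ways. The differences in the $B_j$ are then those of Proposition 7, on disjoint regions.

For a long bond $b$, put $U_b=c\eta_*e^{-|b|}/\|H_b\|$. If $U_b\ge2$, write the difference in $b$ by Cauchy's formula as above, replacing $H_b$ by $uH_b$ with $|u|=U_b$. Otherwise keep its two terms. In both cases the mass is at most $4/U_b$. For small $c$, these changes together lower the real part by at most $\eta_*$, and only outside the $k$ regions. The $H_b$ are independent, and (A1) gives $\mathbb E\,4/U_b\le e^{-cR|b|}$ for large $K_0$.

The mass of $\gamma$ is at most $C^{|Y|}$. By (4.2), on $\mathcal U$,
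$$|K(Y,\mathcal E)|\le\eta_*^{-1}C^{|Y|}\eta^{k/3}\prod_be^{-cR|b|}\le W^{C-c|Y|}\prod_be^{-c'R|b|}.\tag{6.3}$$
There are at most $C^n$ connected pairs $(Y,\mathcal E)$ of size $|Y|+\sum|b|=n$, since exploring from $B_o$ encodes each by a word of length $O(n)$. So $|F|\le W^C$, uniformly in $\Lambda$.

Only terms with $y\in Y$ depend on $h$, and their size is at least $|o-y|/2RW$. Taking $R=\lceil K_0\log W\rceil$ and using Cauchy's estimate in $h$ proves (6.1).

For (6.2), take $R=\lfloor\log^2W\rfloor$. Let $A$ consist of the cubes within distance $r$ of $B_o$. For $r=r(N)$ large, (6.3) gives $F=F^{A,\emptyset}+O(W^{-N})$ on $\mathcal U$. By Proposition 6 and (4.2), inserting $\chi_{1/\eta}(\ell_A)$ and removing its tail changes $F^{A,\emptyset}$ by $O(W^{-N})$. A constant shift $\zeta$ on $A$ replaces $z$ by $z+i\zeta$. This proves (6.2) for $F$, and Cauchy's estimate gives it for $\partial_hF$. The bounded range $W_0\le W\le W_0(N)$ is covered by (6.3). ∎

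## 7. Expansion off the real axis, and proof of the theorem

By (6.2), it remains to expand $m_o$ and $T_{oy}$ for $z$ near the bulk with $\operatorname{Im}z\ge\eta/2$. In this section $G=(H-z)^{-1}$ and $\mathring G=G-m$.

### Two bounds

For every $p$,
$$\|\mathring G_{xy}\|_{L^p}\le C_p\eta^3.\tag{7.1}$$
Indeed, the fluctuations are $O(\sqrt s\,\eta^{-2})$ by concentration. Off-diagonal means vanish by invariance under diagonal unitary conjugation. For the diagonal means, repeat the start of the proof of Lemma 3 on all of $\Lambda$, with $g=-im(z)$. Now $|\zeta|\le C\eta^5$, $\nu\ge Sv+\eta/4$ and $u=|g|^2|\beta+\zeta|^2/\nu$. Since $|\beta|^2/\nu\le Su$,
$$\max\sqrt u\le|g|\max\sqrt u+C\eta^{9/2}.$$
As $1-|g|\ge c\eta$, this gives (7.1).

Next, in a fixed complex neighbourhood of $[-2+\kappa,2-\kappa]$,
$$\sum_y|\Theta_{xy}|e^{c|x-y|/W}\le C,\qquad|\Theta_{xy}|\le Cse^{-c|x-y|/W}.\tag{7.2}$$
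To see this, write $S=a\Pi+(1-a)S''$, where $\Pi$ averages over tiles, $a=c_0^{d+1}$, and $S''$ is symmetric and stochastic. The spectrum of $S$ lies in $[-1+a,1]$, so $U=(1-m^2S)^{-1}$ is bounded on $\ell^2$. Conjugation by exponential weights shows that its tile-to-tile blocks decay exponentially.

Hence $\Pi U$ has bounded exponentially weighted row sums. So does $U''=(1-(1-a)m^2S'')^{-1}$, by its Neumann series. The identities $U=U''+am^2U''\Pi U$ and $\Theta=US$ give (7.2).

### Diagrams

A *diagram* is a connected graph with one root, or with two roots placed at distinct sites. It has directed solid edges carrying $\mathring G$, and wavy edges carrying $S$ or $\Theta$. Solid in-degree equals solid out-degree at each vertex, and every vertex is joined to a root by wavy edges. Its value is the expected product of the edge factors, summed over the non-root vertices and multiplied by a power of $m$.

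Let $n$ be the number of solid edges. Let $l$ be the number of wavy edges minus the number of non-root vertices, and call $n+2l$ the *order*. By (7.1) and (7.2), the value is $O(\eta^{3n}s^l)$.

Let $D_{ax}$ be the derivation with $D_{ax}G_{pq}=G_{pa}G_{xq}$. Integration by parts in $\mathring G=-m(H+m)G$ gives
$$\mathbb E[\mathring G_{xy}P]=m\sum_aS_{xa}\,\mathbb E\big[\mathring G_{aa}G_{xy}P+G_{ay}D_{ax}P\big].$$
Apply this to one solid edge, and substitute $G=\mathring G+m\,\mathrm{Id}$. The terms without a Kronecker delta have order larger by one. A delta between distinct vertices raises the order by one more, or kills the term if both are roots. A delta between already identified vertices lowers the order by one.

Since $a$ is a new vertex, the order never decreases. It is unchanged in only two cases:

1. All three factors in $G_{ay}G_{pa}G_{xq}$ become deltas. Then $n$ decreases.
2. One incoming and one outgoing solid half-edge move from $x$ to $a$, with weight $m^2S_{xa}$.

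If $x$ has solid out-degree at least two, case 2 increases the number of vertices carrying solid edges, which is at most $n$. If its out-degree is one, there is exactly one term of case 2. Regard the position of the two half-edges as a free variable. The identity then reads $\varphi=m^2S\varphi+r$, and we replace it by $\varphi=r+m^2\Theta r$, which has no term of case 2.

Thus, with any fixed rule for choosing the edge, finitely many steps leave only diagrams with $n=0$ or with order at least $2N$. Starting from $\mathring G_{oo}$ or from $\mathring G_{oy}\mathring G_{yo}$ with $y\ne o$, we get
$$\Phi(z)=\sum_{l<N}P_l(z)+O_N(\eta^{6N}),\qquad\operatorname{Im}z\ge\eta/2.\tag{7.3}$$
Here $P_l$ is a finite sum of diagrams without solid edges, and $P_0=m$ for $\Phi=m_o$. By (7.2), $P_l$ is analytic and $O_l(s^l)$ in a fixed neighbourhood of the bulk.

For $\Phi=T_{oy}$, the first step gives $P_0=0$ and $P_1=m^4\Theta_{oy}$. Summing along a spanning tree gives $|P_l|\le C_ls^le^{-c|o-y|/W}$.

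### Proof of Theorem 1

Since $\chi_{1/\eta}=1$ near 0, (4.3) gives $\int\zeta^j\varkappa(d\zeta)=\delta_{j0}+O_j(e^{-n_0})$. The measure $\varkappa$ has mass $O(\log n_0)$ and is supported in $|\zeta|\le\eta^{3/4}$. By Taylor's theorem, each $P_l$ therefore satisfies (6.2).

Combine (6.2) with (7.3) taken to a sufficiently high order. Since $s\ge c_0W^{-d}$, we get
$$\Phi(z)=\sum_{l<N}P_l(z)+O_N(s^N),\qquad|z-E|\le\eta_*.\tag{7.4}$$
On $|z-E|\le\eta_*/2$, Cauchy's estimate loses only a fixed power of $W$ per derivative. Increasing $N$ and using the analyticity of the extra $P_l$ shows that (7.4) may be differentiated any number of times.

Part (c) follows from (7.4) when $|o-y|\le CW\log W$, and from (6.1) and (7.2) otherwise.

It remains to identify $P_l$ for $\Phi=m_o$. Replace each site by $q$ copies and each variance by $S_{xy}/q$. This multiplies $P_l$ by $q^{-l}$. The diagram identities also hold as formal series in $1/z$. By Wick's formula, each coefficient of $\mathring G_{xy}$ is $O(q^{-1/2})$ in every $L^p$.

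So $P_l$, a rational function of $m$, is the coefficient of $q^{-l}$ in $-\sum_kz^{-k-1}\mathbb E(H^k)_{oo}$. Wick pairings of genus $h$ carry the factor $q^{-2h}$. Hence $P_l=0$ for odd $l$, and (a) holds with $m_o^{(h)}=P_{2h}$.

Finally, $\sum_xm_x^{(1)}$ is the $z$-derivative of the genus-one part of $\sum_k\mathbb E\operatorname{Tr}H^k/(kz^k)$. That part is a sum over one-face maps on the torus, weighted by the inverse number of automorphisms. We use the standard reduction of such maps [CMS]. Pruning trees replaces the weight $1/z$ of each corner by $-m$. Summing over chains of degree-two vertices gives $m^2\Theta$ per remaining edge. Two reduced maps remain: two loops at one vertex, with 4 automorphisms, and three edges between two vertices, with 6. This proves (b). ∎

### Proof of Corollary 2

On large tori both profiles satisfy (A1)–(A3). For $J$ this follows from $J=\int_0^\infty e^{-t}e^{tW^2\Delta}dt$ and standard random-walk bounds. For the sharp band $s=O(W^{-d})$. For $J$, $s=O(W^{-2}\log W)$ if $d=2$ and $s=O(W^{-2})$ if $d\ge3$.

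As $\Lambda\uparrow\mathbb Z^d$, the moments of the density of states converge and are dominated by Gaussian moments. The measures therefore converge weakly, and Vitali's theorem carries Theorem 1 to the limit.

For $J$ with $d\ge3$, we have $\Theta=(1-m^2-W^2\Delta)^{-1}$, with $\operatorname{Re}(1-m^2)\ge c$ near the bulk. In Fourier space,
$$|\Theta_{00}-\gamma_dW^{-2}|+\sum_y|\Theta_{0y}|^2\le C\int_{[-\pi,\pi]^d}\frac{dp}{W^2|p|^2(1+W^2|p|^2)}\le CW^{-3}.$$
Part (b) now gives $m_0^{(1)}=\gamma_d^2W^{-4}m^3m'+O(W^{-5})$. For $E=2\cos\vartheta$ we have $m=-e^{-i\vartheta}$ and $m'=m^2/(1-m^2)$, so
$$\operatorname{Im}(m^3m')=\frac{\cos4\vartheta}{2\sin\vartheta}=\frac{E^4-4E^2+2}{2\sqrt{4-E^2}}.\qquad∎$$

## References

- [BvH] A. Bandeira, R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016).
- [CFGK] F. Constantinescu, G. Felder, K. Gawędzki, A. Kupiainen, *Analyticity of density of states in a gauge-invariant model for disordered electronic systems*, J. Stat. Phys. 48 (1987).
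- [CMS] G. Chapuy, M. Marcus, G. Schaeffer, *A bijection for rooted maps on orientable surfaces*, SIAM J. Discrete Math. 23 (2009).
- [DL] M. Disertori, M. Lager, *Density of states for random band matrices in two dimensions*, arXiv:1606.09387.
- [DLS] M. Disertori, M. Lohmann, S. Sodin, *The density of states of 1D random band matrices via a supersymmetric transfer operator*, arXiv:1810.13150.
- [DPS] M. Disertori, H. Pinson, T. Spencer, *Density of states for random band matrix*, arXiv:math-ph/0111047.
- [EKYY] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *The local semicircle law for a general class of random matrices*, arXiv:1212.0164.
- [FHS] R. Froese, D. Hasler, W. Spitzer, *Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem*, Comm. Math. Phys. 269 (2007).
- [FZ] J. Fan, G. Zou, *Poisson statistics of one-dimensional random band matrices*, arXiv:2609.23389.
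- [GR] P. Ghosal, G. Remy, *Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices*, arXiv:2611.15085.
- [PSSS] R. Peled, J. Schenker, M. Shamis, S. Sodin, *On the Wegner orbital model*, Int. Math. Res. Not. (2019).
- [SS] M. Shcherbina, T. Shcherbina, *Transfer matrix approach to 1d random band matrices: density of states*, J. Stat. Phys. 164 (2016).
- [YY] H.-T. Yau, J. Yin, *Delocalization of one-dimensional random band matrices*, arXiv:2501.01718.
- [YYY] F. Yang, H.-T. Yau, J. Yin, *Delocalization and quantum diffusion of random band matrices in high dimensions I: self-energy renormalization*, arXiv:2104.12048.
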